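# Paranormal Operators: Bishop's Property, Subscalarity and Putnam's Inequality

Claude

*Autonomous unpublished manuscript*

**Abstract.** An operator $T$ is paranormal if $\|Tx\|^2\le\|T^2x\|\,\|x\|$ for all $x$. We prove that every paranormal operator on a complex Banach space has Bishop's property $(\beta)$. This was undecided even on Hilbert space. The proof splits an approximate solution of $(T-\lambda)f=0$ into generations on which $T$ acts almost as a weighted shift, and it extends to commuting tuples. On Hilbert space we show further that paranormal operators are subscalar, and that an $m$-multicyclic paranormal operator satisfies
$$\|T^*T-TT^*\|_{HS}^2\le\frac{2m}{\pi}\,\|T\|^2\operatorname{Area}\sigma(T).$$
Consequently, a paranormal operator whose spectrum has area zero is normal. Operator valued shifts show that the Hilbert–Schmidt class and the power of the area are both optimal.

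## 1. Introduction

Three theorems underlie the spectral theory of a hyponormal operator $T$. It is subscalar, and hence has Bishop's property $(\beta)$ [Pu1]. Its self-commutator has norm at most $\pi^{-1}\operatorname{Area}\sigma(T)$ [P]. If $T$ is $m$-multicyclic, the trace of the self-commutator is at most $m$ times that quantity [BS]. All three proofs depend on the positivity of $T^*T-TT^*$. Paranormal operators ([F], [A]) form a larger class, in which this positivity is lost. We determine what survives of the three theorems.

The first question has a long history. The single-valued extension property, which is weaker than $(\beta)$, is known for paranormal Hilbert space operators ([CR], [UT1]). Dunford's property (C) is known when every translate $T-\lambda$ is paranormal [L]. For the subclass A, defined by $|T^2|\ge|T|^2$, Chō and Yamazaki obtained $(\beta)$ by passing to a hyponormal operator with the same spectrum [CY]. A proof of $(\beta)$ for all paranormal Hilbert space operators was published by Uchiyama and Tanahashi [UT1]. It has a gap (see the erratum [UT2]), and we know of no later repair. Regarding the other two theorems, paranormal operators with countable spectrum are normal [Q], and Berger–Shaw estimates are available for $p$-hyponormal operators [U]. We know of no earlier area estimate for the whole paranormal class.

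Our proof of $(\beta)$ has a parallel in, and takes the language of generations and moments from, the work of Chavan, Pradhan and Trivedi on multishifts over products of directed trees [CPT]. There the space splits into generations, which the multishift moves forward one step at a time and which a torus action separates. Operator inequalities are then tested generation by generation. For instance, joint hyponormality of a spherically balanced multishift amounts to log-convexity of one scalar sequence of moments. A general paranormal operator has log-convex moments, but neither generations nor circular symmetry. We supply substitutes for these and then argue as one would for a shift.

All spaces are complex and all operators are bounded. The letter $X$ denotes a Banach space and $\mathcal H$ a Hilbert space. We write $[T^*,T]=T^*T-TT^*$, and $|E|$ for the area of $E\subseteq\mathbb C$. An operator $T$

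1. is *paranormal* if $\|Tx\|^2\le\|T^2x\|\,\|x\|$ for all $x$;
2. has *property $(\beta)$* if, for every open $U\subseteq\mathbb C$ and holomorphic $f_n:U\to X$, locally uniform convergence of $(T-\lambda)f_n(\lambda)$ to $0$ implies that of $f_n$ to $0$;
3. is *generalized scalar* if there is a continuous unital homomorphism $\Phi$ from $C^\infty(\mathbb C)$ into the bounded operators with $\Phi(z)=T$;
4. is *subscalar* if it is similar to the restriction of a generalized scalar operator to a closed invariant subspace;
5. is *$m$-multicyclic* if there are $x_1,\dots,x_m$ such that the vectors $r(T)x_i$, with $r$ rational and without poles on $\sigma(T)$, have dense span.

**Remark 1.1.** As Ando observed [A], minimizing over $c$ shows that $T\in B(\mathcal H)$ is paranormal if and only if
$$T^{*2}T^2-2c\,T^*T+c^2I\ge0\qquad(c\ge0).\tag{1.1}$$
Hence orthogonal direct sums of paranormal operators are paranormal. Hyponormal operators are paranormal, and so are restrictions of paranormal operators to invariant subspaces.

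### 1.1. Moments and Shifts

Let $T=(T_1,\dots,T_d)$ be a commuting tuple on $X$. Its *moments* are $m_0(x)=\|x\|$ and
$$m_k(x)=\Big(\sum_{j_1,\dots,j_k=1}^d\|T_{j_1}\cdots T_{j_k}x\|^2\Big)^{1/2}.$$
On Hilbert space, $m_k(x)^2$ is the quantity $\langle Q_T^k(I)x,x\rangle$ of [CPT]. For $d=1$ we have $m_k(x)=\|T^kx\|$.

**Definition 1.2.** The tuple $T$ is *moment convex* if there is a probability vector $(p_0,\dots,p_N)$, with integer mean $s=\sum kp_k$ and $p_s<1$, such that
$$m_s(x)\le\prod_{p_k>0}m_k(x)^{p_k}\qquad(x\in X).\tag{1.2}$$
If $(p_0,p_1,p_2)=(\frac12,0,\frac12)$ works, we call $T$ *joint paranormal*.

**Remark 1.3.** For $d=1$, moment convex operators include the paranormal ones. They also include the $k$-paranormal operators, defined by $\|Tx\|^{k+1}\le\|T^{k+1}x\|\,\|x\|^k$, and the operators satisfying either inequality only on the range of a fixed power of $T$.

**Example 1.4.** Consider a commuting multishift $S_je_v=\sum_{w\in\mathsf{Chi}_j(v)}\lambda^{(j)}_we_w$ with positive weights on a directed Cartesian product of rooted trees. For fixed $\alpha$, the vectors $S^\alpha e_v$ are mutually orthogonal [CPT, Section 3.1]. Thus $m_k(x)^2=\sum_v|x(v)|^2m_k(e_v)^2$. Put $\mathfrak C(v)=m_1(e_v)^2$. By the Cauchy–Schwarz inequality, $S$ is joint paranormal exactly when
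$$\mathfrak C(v)^2\le\sum_{j=1}^d\sum_{w\in\mathsf{Chi}_j(v)}(\lambda_w^{(j)})^2\,\mathfrak C(w)\quad\text{for every vertex }v.$$
If $\mathfrak C$ is constant on generations, this says that it increases from each generation to the next.

### 1.2. Overture

Section 2 proves $(\beta)$ for every moment convex operator on a Banach space, together with a version for tuples. The generations are the Fourier coefficients of a function on a circle centred at the origin. Their norms form an almost convex sequence, to which a maximum principle applies.

Section 3 shows that paranormal Hilbert space operators are subscalar.

Section 4 proves the Hilbert–Schmidt estimate of the abstract and deduces that
$$\|[T^*,T]\|\le2\,\|T\|\sqrt{|\sigma(T)|/\pi}$$
for every paranormal $T\in B(\mathcal H)$. Here the consecutive generations are a finite dimensional subspace and its image.

Section 5 uses shifts with $2\times2$ weights to show that both estimates have the correct form. In particular, the original inequalities of Putnam and of Berger and Shaw fail for paranormal operators.

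## 2. Bishop's Property

The main result of this section is the following.

**Theorem 2.1.** *Let $T$ be a moment convex commuting $d$-tuple on a Banach space $X$. Let $U\subseteq\mathbb C^d$ be open and let $f_n:U\to X$ be holomorphic. If $(T_j-z_j)f_n(z)\to0$ locally uniformly for each $j$, then $f_n\to0$ locally uniformly.*

*In particular, every paranormal operator on a Banach space has property $(\beta)$.*

Since the $f_n$ are not assumed to be locally bounded, a quantitative estimate is needed. Fix $0<r_0<r_1$. In this section, constants depend only on $T$, $(p_k)$, $r_0$ and $r_1$. We give $X^d$ the $\ell^2$ norm. For $u\in\mathbb C^d$, we write $(T-\lambda u)x$ for $((T_j-\lambda u_j)x)_j\in X^d$.

### 2.1. Generations on a Circle

**Lemma 2.2.** *Let $u\in\mathbb C^d$ be a unit vector and $r\in[r_0,r_1]$. Let $F:\mathbb R\to X$ be $2\pi$-periodic and of class $C^2$, and set $G(\theta)=(T-re^{i\theta}u)F(\theta)$. Then, for every integer $L\ge1$,*
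$$\sup_\theta\|F(\theta)\|\le C\Big(L^3\int_{-\pi}^{\pi}\|G\|\,d\theta+\frac1L\int_{-\pi}^{\pi}\|F''\|\,d\theta\Big).$$

*Proof.* Let $x_n$ and $y_n=(y_{j,n})_j$ be the Fourier coefficients of $F$ and $G$. Put
$$a_n=\|x_n\|,\qquad\gamma=\frac1{2\pi}\int\|G\|,\qquad\varphi=\frac1{2\pi}\int\|F''\|.$$
Then $\|y_n\|\le\gamma$, and $a_n\le\varphi/n^2$ for $n\ne0$. Moreover,
$$T_jx_n=ru_jx_{n-1}+y_{j,n}.$$
Thus $T$ shifts the generations $x_n$, up to an error of size $\gamma$. Iteration gives
$$T_{j_1}\cdots T_{j_k}x_n-r^ku_{j_1}\cdots u_{j_k}x_{n-k}=\sum_{l=1}^kr^{k-l}u_{j_{l+1}}\cdots u_{j_k}\,T_{j_1}\cdots T_{j_{l-1}}\,y_{j_l,\,n-k+l}.$$
Taking $\ell^2$ norms over $(j_1,\dots,j_k)$, we obtain
$$\big|r^{-k}m_k(x_n)-a_{n-k}\big|\le C_0\gamma\qquad(0\le k\le N).$$

By (1.2) and the arithmetic–geometric mean inequality, $r^{-s}m_s(x)\le\sum_kp_kr^{-k}m_k(x)$. Therefore, with $e=2C_0\gamma$,
$$a_n\le\sum_kp_k\,a_{n+s-k}+e\qquad(n\in\mathbb Z).$$
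Let $v=\sum_kp_k(k-s)^2>0$ and $b_n=a_n+en^2/v$. Since $\sum_kp_k(s-k)=0$, it follows that
$$b_n\le\sum_kp_k\,b_{n+s-k}.$$

Let $n_0$ be the largest index at which $b_n$ attains its maximum over $|n|\le L+N$. If $|n_0|\le L$, the maximum is also attained at $n_0+s-k$ whenever $p_k>0$. Some such $k$ is less than $s$, which is a contradiction. Hence $|n_0|>L$, and
$$a_n\le b_{n_0}\le\frac{\varphi}{L^2}+\frac{e(L+N)^2}{v}\qquad(|n|\le L).$$
Also $\sum_{|n|>L}a_n\le2\varphi/L$. The lemma follows because $\sup\|F\|\le\sum_na_n$. ∎

### 2.2. From Circles to Discs

**Lemma 2.3.** *Let $u$ be a unit vector. Let $\Delta\subseteq\{r_0\le|\lambda|\le r_1\}$ be a closed disc with centre $\lambda_0$ and radius $\rho$. If $f$ is an $X$-valued holomorphic function near $\Delta$, then*
$$\|f(\lambda_0)\|\le\frac{C}{\rho^2}\,\sup_{\lambda\in\Delta}\|(T-\lambda u)f(\lambda)\|.$$

*Proof.* Denote the supremum by $\Gamma$, and assume $f(\lambda_0)\ne0$. Choose $\lambda_1\in\Delta$ maximizing $(\rho-|\lambda-\lambda_0|)^2\|f(\lambda)\|$. Put
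$$\delta=\rho-|\lambda_1-\lambda_0|>0,\qquad K=\|f(\lambda_1)\|,\qquad r=|\lambda_1|.$$
By maximality, $\|f\|\le4K$ on $|\lambda-\lambda_1|\le\delta/2$. Cauchy's estimates give $\|f'\|\le CK/\delta$ and $\|f''\|\le CK/\delta^2$ on $|\lambda-\lambda_1|\le\delta/4$.

Let $\eta=\delta/(4r)$. Since $0\notin\Delta$, we have $\eta\le1/4$. Fix $\chi\in C_c^\infty(-1,1)$ with $0\le\chi\le1$ and $\chi(0)=1$. Define
$$F(\theta)=\chi(\theta/\eta)\,f(\lambda_1e^{i\theta})\qquad(|\theta|\le\eta).$$
Extend $F$ by zero to $[-\pi,\pi]$, and then periodically. For $|\theta|\le\eta$ we have $|\lambda_1e^{i\theta}-\lambda_1|\le\delta/4$, so $\|F''\|\le CK/\eta^2$.

Apply Lemma 2.2 with the unit vector $(\lambda_1/r)u$. The corresponding $G$ is supported in $|\theta|\le\eta$ and bounded by $\Gamma$. Hence, for some $C_1\ge1$,
$$K\le C_1\Big(L^3\eta\,\Gamma+\frac{K}{L\eta}\Big).$$
The choice $L=\lceil2C_1/\eta\rceil$ absorbs the last term and gives $K\le C\Gamma/\eta^2$. Consequently $\rho^2\|f(\lambda_0)\|\le\delta^2K\le C\Gamma$. ∎

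*Proof of Theorem 2.1.* Let $w\in U\setminus\{0\}$. Choose $0<\rho<|w|/4$ so that the closed ball $\overline B(w,2\rho)$ lies in $U$. For $z\in B(w,\rho)$, apply Lemma 2.3 to $\lambda\mapsto f_n(\lambda u)$ with
$$u=z/|z|,\qquad\lambda_0=|z|,\qquad r_0=|w|/2,\qquad r_1=3|w|/2.$$
We get
$$\sup_{B(w,\rho)}\|f_n\|\le C\rho^{-2}\sup_{z\in\overline B(w,2\rho)}\|(T-z)f_n(z)\|\longrightarrow0.$$
Thus $f_n\to0$ locally uniformly on $U\setminus\{0\}$. If $0\in U$, apply the maximum principle to a small ball centred at $0$. ∎

A Banach space operator with $(\beta)$ whose spectrum has an interior point has a nontrivial closed invariant subspace [EP]. Quasisimilar Hilbert space operators with $(\beta)$ have the same essential spectrum [Pu2]. Theorem 2.1 therefore has the following consequence.

**Corollary 2.4.** *A paranormal Banach space operator whose spectrum has nonempty interior has a nontrivial closed invariant subspace. Quasisimilar paranormal Hilbert space operators have equal essential spectra.*

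## 3. Subscalarity

On Hilbert space, the inequality (1.1) can be used on every circle $|z|^2=c$ at once. This gives a stronger conclusion.

**Theorem 3.1.** *Every paranormal $T\in B(\mathcal H)$ is subscalar. The generalized scalar extension may be taken to act on a Hilbert space.*

We follow the scheme of Putinar [Pu1]. His proof uses the inequality $\|(T-z)^*x\|\le\|(T-z)x\|$, which is unavailable here, and the next lemma replaces it. Let $\|\cdot\|_{(k)}$ denote the norm of the $\mathcal H$-valued $L^2$ Sobolev space of order $k\in\mathbb Z$ on $\mathbb C$. Write $\bar\partial=\partial/\partial\bar z$.

**Lemma 3.2.** *Let $T\in B(\mathcal H)$ be paranormal and let $R>0$. There is a constant $C$ such that*
$$\|f\|_{(0)}\le C\,\|(T-z)f\|_{(16)}$$
*for every smooth $\mathcal H$-valued function $f$ supported in $|z|\le R$.*

*Proof.* Put $g=(T-z)f$ and $Q(z)=T^{*2}T^2-2|z|^2T^*T+|z|^4\ge0$. Substituting $Tf=zf+g$ gives
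$$Qf=z^2(T^*-\bar z)^2f+A(z)g,\qquad A(z)=T^{*2}(T+z)-2|z|^2T^*.\tag{3.1}$$
Since $(T-z)^2f=(T-z)g$, it follows that
$$\langle Qf,f\rangle=\operatorname{Re}\langle B(z)g,f\rangle,\qquad B(z)=\bar z^2(T-z)+A(z).$$
Positivity gives $\|Qf\|^2\le\|Q\|\langle Qf,f\rangle$ pointwise.

Set $\Omega(z)=\bar z^2(T^*-\bar z)^2$. The vector $\Omega f$ has the same norm as the first term on the right of (3.1). Hence
$$\|\Omega f\|_{(0)}^2\le C\|g\|_{(0)}^2+C\,\Big|\int\langle Bg,f\rangle\,dA\Big|.$$
As $(T-z)\bar\partial^jf=\bar\partial^jg$, we may apply this to $\bar\partial^jf$. We estimate the integral by the duality between the Sobolev spaces of orders $j+4$ and $-j-4$. For $0\le j\le4$, this yields
$$\|\Omega\,\bar\partial^jf\|_{(0)}^2\le C\|g\|_{(4)}^2+C\|g\|_{(12)}\|f\|_{(-4)}.\tag{3.2}$$

Now $\Omega$ is a monic polynomial of degree four in $\bar z$. Its fourfold commutator with $\bar\partial$ is therefore $24I$; that is,
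$$24f=\sum_{j=0}^4(-1)^j\binom4j\,\bar\partial^{\,4-j}\big(\Omega\,\bar\partial^jf\big).$$
Combining this with (3.2), we find
$$\|f\|_{(-4)}^2\le C\|g\|_{(12)}^2+C\|g\|_{(12)}\|f\|_{(-4)}.$$
Thus $\|f\|_{(-4)}\le C\|g\|_{(12)}$. The same bound applied to $\bar\partial^4f$ reads $\|\bar\partial^4f\|_{(-4)}\le C\|g\|_{(16)}$. Finally, Plancherel's theorem gives $\|f\|_{(0)}\le C(\|f\|_{(-4)}+\|\bar\partial^4f\|_{(-4)})$. ∎

*Proof of Theorem 3.1.* Choose open discs $D',D$ with $\sigma(T)\subset D'$ and $\overline{D'}\subset D$. Let $\mathcal W$ be the $\mathcal H$-valued Sobolev space of order $17$ on $D$, and put
$$\mathcal K=\mathcal W\big/\,\overline{(T-z)\mathcal W}.$$
Multiplication by a smooth scalar function commutes with $T-z$. So multiplication by $z$ induces a generalized scalar operator $S$ on the Hilbert space $\mathcal K$. Let $Jx$ be the class of the constant function $x$. Then $JT=SJ$, and it remains to show that $J$ is bounded below.

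Let $f$ be smooth on $\overline D$ and put $h=x+(T-z)f$. The Riesz calculus and Stokes' theorem give
$$x=\frac1{2\pi i}\int_{\partial D'}(z-T)^{-1}h(z)\,dz+\frac1\pi\int_{D'}\bar\partial f\,dA.$$
By the Sobolev embedding theorem, the first term has norm at most $C\|h\|_{\mathcal W}$. Take $\chi\in C_c^\infty(D)$ equal to $1$ on $D'$. Since $(T-z)(\chi\bar\partial f)=\chi\bar\partial h$, Lemma 3.2 gives the same bound for the second term. Smooth functions are dense in $\mathcal W$, so $\|x\|\le C\|Jx\|$. ∎

## 4. The Self-Commutator

We now prove the paranormal versions of the theorems of Berger–Shaw and Putnam.

**Theorem 4.1.** *If $T\in B(\mathcal H)$ is paranormal and $m$-multicyclic, then*
$$\|[T^*,T]\|_{HS}^2\le\frac{2m}{\pi}\,\|T\|^2\,|\sigma(T)|.$$

Two devices in the proof are standard in the hyponormal case (see [V] and [C, Chapter IV]). One is the use of nearly invariant finite dimensional subspaces. The other is to adjoin shifts whose spectra fill the complement of $\sigma(T)$. What is needed in addition is a substitute for the positivity of the self-commutator.

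### 4.1. Two Consecutive Generations

Let $V$ be a paranormal contraction on a Hilbert space and let $M$ be a finite dimensional subspace. Put $M'=M+VM$, and let $E,E'$ be the orthogonal projections onto $M,M'$. Define
$$L=VEV^*,\qquad D=E'V^*VE'-L.$$
Both operators are self-adjoint with range in $M'$, and
$$\operatorname{tr}D=\operatorname{tr}\big((E'-E)V^*V\big)\le\dim M'-\dim M.\tag{4.1}$$

The eigenvalues of $L$ play the role of the squared weights between $M$ and $VM$. The matrix of $D$ in an eigenbasis of $L$ need not be positive. However, its diagonal entries are nonnegative and control the other entries. The next lemma makes this precise, and allows a part of the space to be discarded.

**Lemma 4.2.** *Let $0<\eta<1$. Let $B$ be a self-adjoint operator whose range lies in the spectral subspace of $L$ for $(\eta,1]$. Put $\widetilde D=(I-B)D(I-B)$ and $\tau=\|LB-BL\|_{HS}$. Then $\operatorname{tr}\widetilde D+\tau^2/\eta\ge0$, and*
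$$\frac{\|\widetilde D\|_{HS}}{\sqrt2}\le\Big(\operatorname{tr}\widetilde D+\frac{\tau^2}{\eta}\Big)^{1/2}+\frac\tau\eta+\|BD(I-B)\|_{HS}.$$

*Proof.* We work in $M'$. Choose an orthonormal basis $(f_i)$ with $Lf_i=a_if_i$ and $0\le a_1\le a_2\le\cdots\le1$. Let $P_i$ be the projection onto the span of $\{f_j:j\ge i\}$. We write $L^{-1}$ for the inverse of $L$ on its range.

For each $i$ we define an operator $R_i$ and a form $q_i(y)=\langle(D+R_i)y,y\rangle$.

- If $a_i=0$, let $R_i=L$ on $M'$. Then $q_i(y)=\|Vy\|^2$.
- If $a_i>0$, let $R_i=(L-a_i)^2L^{-1}$ on $\operatorname{ran}L$. Then
$$q_i(y)=\|Vy\|^2-2a_i\|y\|^2+a_i^2\langle L^{-1}y,y\rangle.$$

In the second case, $x=EV^*L^{-1}y$ satisfies $Vx=y$ and $\|x\|^2=\langle L^{-1}y,y\rangle$. So $q_i(y)\ge0$ by (1.1). In both cases, then, $q_i$ is a nonnegative form. Also $q_i(w)\le\|w\|^2$ for $w\in\operatorname{ran}P_i$, because $L\ge a_i$ there. The Cauchy–Schwarz inequality for $q_i$ gives
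$$\|P_i(D+R_i)y\|^2\le q_i(y)\tag{4.2}$$
for every $y$ in the domain of $q_i$.

Let $y_i=(I-B)f_i$, which lies in that domain. Put
$$w_i=(L-a_i)Bf_i=(LB-BL)f_i,$$
so that $\sum_i\|w_i\|^2=\tau^2$. We have $R_if_i=0$ for all $i$, and $Bf_i=0$ when $a_i=0$. Moreover, $w_i$ lies in the spectral subspace of $L$ for $(\eta,1]$. Hence
$$\langle R_iy_i,y_i\rangle\le\|w_i\|^2/\eta,\qquad\|R_iy_i\|\le\|w_i\|/\eta.\tag{4.3}$$
The first inequality gives
$$0\le\sum_iq_i(y_i)\le\operatorname{tr}\widetilde D+\tau^2/\eta.$$

Since $\widetilde D$ is self-adjoint, $\|\widetilde D\|_{HS}^2\le2\sum_i\|P_i\widetilde Df_i\|^2$. Finally,
$$\widetilde Df_i=(D+R_i)y_i-R_iy_i-BDy_i.$$
The lemma now follows from (4.2), (4.3) and Minkowski's inequality. ∎

### 4.2. Filling the Complement of the Spectrum

*Proof of Theorem 4.1.* We may assume $\|T\|=1$. Fix $\varepsilon>0$. The argument has four steps.

**Step I: adjoining shifts.** By Vitali's covering theorem, there are finitely many disjoint closed discs $\overline D(c_k,r_k)$ in the open unit disc, all missing $\sigma(T)\cup\{0\}$, such that
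$$\pi\sum_kr_k^2\ge\pi-|\sigma(T)|-\varepsilon.$$
Let $S$ be the unilateral shift. Let $N$ be the direct sum of $m$ copies of each operator $c_k+r_kS$, acting on a space $\mathcal H_N$. (If there are no discs, take $\mathcal H_N=\{0\}$.) Then $N$ is an invertible hyponormal contraction. Its self-commutator $C_N$ has finite rank and trace $m\sum_kr_k^2$.

The operator $V=T\oplus N$ is a paranormal contraction, and it is $m$-multicyclic. Indeed, let $\xi_i$ be the sum of the $i$-th generating vector of $T$ and cyclic vectors for the $i$-th copies of the shifts. The discs and $\sigma(T)$ are pairwise disjoint. By Runge's theorem, rational functions of $V$ approximate the holomorphic calculus on each of these pieces separately. Thus $\xi_1,\dots,\xi_m$ generate the whole space.

**Step II: choosing the generations.** Fix a countable dense subset of $\mathbb C\setminus\sigma(V)$. Choose polynomials $\pi_n$ with zeros in this set, such that $\pi_n$ divides $\pi_{n+1}$ and every nonzero polynomial with zeros in the set divides some $\pi_n$. Let
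$$M_n=\operatorname{span}\{p(V)\pi_n(V)^{-1}\xi_i:\ \deg p\le\deg\pi_n+n,\ 1\le i\le m\}.$$
These spaces increase and have dense union. Also $\dim(M_n+VM_n)\le\dim M_n+m$.

Let $L_n,D_n$ be the associated operators from Section 4.1. They have norm at most $1$. In the strong operator topology,
$$L_n\to VV^*,\qquad D_n\to C:=[T^*,T]\oplus C_N.$$
By (4.1), $\operatorname{tr}D_n\le m$.

**Step III: discarding the shifts.** Choose $\eta\in(0,\frac12)$ with $NN^*\ge2\eta$, and let $\delta>0$. By the Weyl–von Neumann theorem, $NN^*$ is a diagonal operator plus an operator of Hilbert–Schmidt norm at most $\delta/2$. Let $F$ be the projection onto sufficiently many of the diagonalizing basis vectors. Then $F$ has finite rank and range in $\mathcal H_N$, and
$$\|NN^*F-FNN^*\|_{HS}\le\delta,\qquad\|C_N(I-F)\|_1\le\delta,$$
where $\|\cdot\|_1$ is the trace norm.

Let $\phi$ be a continuous real function on $[0,1]$ that equals $0$ on $[0,\eta]$ and $1$ on $[2\eta,1]$. Put $B_n=\phi(L_n)F\phi(L_n)$. These operators satisfy the hypothesis of Lemma 4.2. Since $\phi(L_n)\to\phi(VV^*)$ strongly and $\phi(VV^*)F=F$, we have $B_n\to F$ in trace norm.

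**Step IV: passing to the limit.** Write $\widetilde D_n$ and $\tau_n$ for the quantities in Lemma 4.2. We have
$$\operatorname{tr}\widetilde D_n=\operatorname{tr}D_n-2\operatorname{tr}(B_nD_n)+\operatorname{tr}(B_nD_nB_n).$$
The convergences above therefore give
$$\limsup_n\operatorname{tr}\widetilde D_n\le m-\operatorname{tr}(FC_N)\le m-\operatorname{tr}C_N+\delta.$$
They also give $\lim_n\tau_n\le\delta$ and $\lim_n\|B_nD_n(I-B_n)\|_{HS}\le\delta$.

Next, $\widetilde D_n$ converges strongly to $(I-F)C(I-F)$, which has $[T^*,T]$ as a direct summand. The Hilbert–Schmidt norm is lower semicontinuous under strong convergence. Lemma 4.2 thus yields
$$\frac{\|[T^*,T]\|_{HS}}{\sqrt2}\le\Big(m-\operatorname{tr}C_N+\delta+\frac{\delta^2}\eta\Big)^{1/2}+\frac\delta\eta+\delta.$$
The number $\eta$ does not depend on $\delta$. Letting $\delta\to0$, we obtain
$$\|[T^*,T]\|_{HS}^2\le2m\Big(1-\sum_kr_k^2\Big)\le\frac{2m}\pi\big(|\sigma(T)|+\varepsilon\big).$$
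Now let $\varepsilon\to0$. ∎

**Corollary 4.3.** *Every paranormal $T\in B(\mathcal H)$ satisfies*
$$\|[T^*,T]\|\le2\,\|T\|\sqrt{|\sigma(T)|/\pi}.$$
*In particular, $T$ is normal if $\sigma(T)$ has area zero.*

*Proof.* Fix a unit vector $x$. Let $\mathcal M$ be the closed span of the vectors $r(T)x$ and $r(T)T^*x$, where $r$ is rational without poles on $\sigma(T)$. Then $T_0=T|_{\mathcal M}$ is paranormal and $2$-multicyclic, with $\sigma(T_0)\subseteq\sigma(T)$. Since $T^*x\in\mathcal M$, we have $T_0^*x=T^*x$. Hence
$$|\langle[T^*,T]x,x\rangle|=|\langle[T_0^*,T_0]x,x\rangle|\le\|[T_0^*,T_0]\|_{HS}.$$
Apply Theorem 4.1 with $m=2$, and take the supremum over $x$. ∎

## 5. Operator Valued Shifts and Sharpness

The estimates of Section 4 are weaker than their hyponormal counterparts. We show that this cannot be avoided.

**Theorem 5.1.**

1. *There is a $2$-multicyclic paranormal operator whose self-commutator belongs to no Schatten class $\mathcal S_p$ with $p<2$.*
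2. *For $0<\varepsilon\le\frac14$ there is a paranormal operator $W$ with $\|W\|\le\sqrt3$, $|\sigma(W)|\le24\pi\varepsilon^2$ and $\|[W^*,W]\|\ge\varepsilon$.*

*Thus the exponent $\frac12$ of the area in Corollary 4.3 cannot be increased.*

Let $(P_n)$ be a bounded sequence of positive definite $2\times2$ matrices, indexed by $\mathbb N$ or $\mathbb Z$. Consider the operator valued shift
$$(Wx)_{n+1}=P_n^{1/2}x_n$$
on $\ell^2$ with values in $\mathbb C^2$. In the unilateral case, set $(Wx)_0=0$ and $P_{-1}=0$. The self-commutator is block diagonal, with blocks $P_n-P_{n-1}$. The operator in (1.1) is block diagonal as well. Hence $W$ is paranormal if and only if
$$P_{n+1}-2cI+c^2P_n^{-1}\ge0\quad\text{for all }n\text{ and all }c\ge0.\tag{5.1}$$

The next lemma shows that a change of order $\varepsilon$ in the weight can be paid for by an increase of order $\varepsilon^2$ in its eigenvalues.

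**Lemma 5.2.** *Let $P$ be positive definite with eigenvalues $a,b$, where $a\ge1$ and $a+1\le b\le3$. Let $J$ interchange two corresponding orthonormal eigenvectors. For $\varepsilon>0$, put*
$$P'=P+12\varepsilon^2I+\varepsilon J.$$
*Then $P'-2cI+c^2P^{-1}\ge0$ for all $c\ge0$, and $\|P'-P\|\ge\varepsilon$. The eigenvalues $a'<b'$ of $P'$ satisfy*
$$a\le a'\le a+12\varepsilon^2,\qquad b\le b'\le b+13\varepsilon^2,$$
$$b'-a'\ge b-a,\qquad a'+b'=a+b+24\varepsilon^2.$$

*Proof.* In the chosen eigenbasis,
$$P'-2cI+c^2P^{-1}=\begin{pmatrix}12\varepsilon^2+(a-c)^2/a&\varepsilon\\ \varepsilon&12\varepsilon^2+(b-c)^2/b\end{pmatrix}.$$
One of $|a-c|$ and $|b-c|$ is at least $\frac12$. So one diagonal entry is at least $\frac1{12}$, while the other is at least $12\varepsilon^2$. The matrix is therefore positive semidefinite.

The norm bound is immediate. The eigenvalues of $P'$ are
$$\frac{a+b}2+12\varepsilon^2\pm\sqrt{\frac{(b-a)^2}4+\varepsilon^2},$$
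and the square root exceeds $(b-a)/2$ by at most $\varepsilon^2$. This gives the remaining assertions. ∎

*Proof of Theorem 5.1.* (1) Let $\varepsilon_n=\kappa/(\sqrt{n+1}\log(n+2))$, with $\kappa>0$ so small that $13\sum_{n\ge0}\varepsilon_n^2\le1$. Start from $P_0=\operatorname{diag}(1,2)$. Obtain $P_{n+1}$ from $P_n$ by Lemma 5.2 with $\varepsilon=\varepsilon_n$. The hypotheses of the lemma persist at every stage, so the unilateral shift $W$ is paranormal by (5.1).

The weights are invertible, so the two dimensional initial generation is cyclic for $W$. For $p<2$,
$$\sum_n\|P_{n+1}-P_n\|^p\ge\sum_n\varepsilon_n^p=\infty.$$

(2) Let $P=\operatorname{diag}(1,2)$ and let $P'$ be given by Lemma 5.2. Then $1\le a'<2\le b'\le3$. Put $P_n=P$ for $n<0$ and $P_n=P'$ for $n\ge0$. The resulting bilateral shift $W$ satisfies (5.1). Moreover,
$$\|W\|=\sqrt{b'},\qquad\|W^{-1}\|=1,\qquad\|[W^*,W]\|\ge\varepsilon.$$

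Suppose $a'<|\lambda|^2<2$. Use an eigenbasis of $P$ in the negative generations and an eigenbasis of $P'$ in the others. Then $W$ is a finite rank perturbation of the direct sum of two scalar bilateral shifts. Their weights lie in $[1,\sqrt{a'}]$ and $[\sqrt2,\sqrt{b'}]$ respectively, so neither has $\lambda$ in its spectrum. Hence $W-\lambda$ is Fredholm of index zero.

If $Wx=\lambda x$, then for $n\ge0$,
$$x_n=(\lambda^{-1}P'^{1/2})^nx_0,\qquad x_{-n}=(\lambda P^{-1/2})^nx_0.$$
Square summability forces $P'x_0=a'x_0$ and $Px_0=2x_0$. But $P$ and $P'$ have no common eigenvector, so $x=0$. Thus $W-\lambda$ is invertible. We conclude that
$$\sigma(W)\subseteq\{1\le|\lambda|^2\le a'\}\cup\{2\le|\lambda|^2\le b'\}.$$
This set has area $\pi(a'+b'-3)=24\pi\varepsilon^2$. ∎

## Afterword

Putinar's theorem carries over to paranormal Hilbert space operators, and its consequence $(\beta)$ holds on every Banach space. The theorems of Putnam and of Berger and Shaw carry over after one change: the self-commutator is controlled quadratically by the area. Lemma 5.2 explains this change through the possibility that consecutive weights do not commute.

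Some questions remain. We have not proved subscalarity on Banach spaces, since Lemma 3.2 uses Hilbert space duality. For $d\ge2$, Theorem 2.1 concerns only the first map of the Koszul complex and makes no assertion about the full property $(\beta)$ for tuples. We also do not know the best constants in Theorem 4.1 and Corollary 4.3.
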